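\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\BB}{\mathbb B}
\newcommand{\fdd}{\stackrel{\rm f.d.d.}{\Longrightarrow}}

\title[Fluctuations of open ASEP: a short proof]{A short proof of the limit
fluctuations for the asymmetric simple exclusion process with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Bryc and Wang on the density
fluctuations of the stationary asymmetric simple exclusion process with open
boundaries, for all rates in the fan region. The limit is a Brownian motion
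plus an independent Brownian excursion in the maximal current phase, a Brownian
motion plus an independent (possibly reversed) meander on the boundary of that
phase, and a Brownian motion in the low/high density phases. We start from the
Enaud--Derrida representation, which describes the steady state by a random
walk that pays a penalty near zero. A first moment bound shows that the penalty
is felt only near the ends of the lattice. The same bound, through Jensen's
inequality, controls the normalizing constant. No orthogonal polynomials,
tangent processes or Laplace transforms are used.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background}
The asymmetric simple exclusion process (ASEP) with open boundaries is a Markov
chain on configurations $\tau=(\tau_1,\dots,\tau_n)\in\{0,1\}^n$, where $1$
marks a particle. An adjacent pair $10$ turns into $01$ at rate $1$, and $01$
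turns into $10$ at rate $q$. Site $1$ is filled at rate $\alpha$ and emptied at
rate $\gamma$. Site $n$ is emptied at rate $\beta$ and filled at rate $\delta$.
We fix
\[
\alpha,\beta>0,\qquad \gamma,\delta\ge0,\qquad 0\le q<1 .
\]
The chain is then irreducible. Its stationary distribution is denoted by
$\pi_n$, and expectation under $\pi_n$ by $\langle\cdot\rangle_n$.

Let $A\ge0\ge B$ be the roots of $\beta z^2-(1-q-\beta+\delta)z-\delta$, and let
$C\ge0\ge D$ be the roots of $\alpha z^2-(1-q-\alpha+\gamma)z-\gamma$. By
Vieta's formulas,
\begin{equation}\label{eq:par}
\beta(1+A)(1+B)=\alpha(1+C)(1+D)=1-q,\quad
\delta=-AB\beta,\quad \gamma=-CD\alpha .
\end{equation}
In particular $B,D\in(-1,0]$. The \emph{fan region} is $AC<1$. It consists of
the maximal current phase ($A,C<1$), the boundary of that phase
($\max(A,C)=1$), a high density part ($A>1$) and a low density part ($C>1$).
On the curve $AC=1$ the measure $\pi_n$ is a product measure; see
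Remark~\ref{rem:product}.

Derrida, Enaud and Lebowitz \cite{DEL} discovered, for $q=\gamma=\delta=0$,
that the fluctuations in the maximal current phase involve a Brownian
excursion. Bryc and Wang \cite{BW} found the limits in the whole fan region.
Our purpose is to prove their results by a short random walk argument.

\subsection{Main results}
For $AC<1$ and $x\in[0,1]$, put
\[
h_n(x)=\sum_{j=1}^{\lfloor nx\rfloor}(\tau_j-\rho),\qquad
\rho=\begin{cases}1/2,& A,C\le1,\\ A/(1+A),&A>1,\\ 1/(1+C),&C>1.\end{cases}
\]
Let $\BB$, $\BB^{ex}$, $\BB^{me}$ be a standard Brownian motion, excursion and
meander on $[0,1]$, independent of each other. The symbol $\fdd$ means
convergence of finite-dimensional distributions as $n\to\infty$. In the
following statements, which are Theorems 1.2--1.4 of \cite{BW}, $\tau$ has law
$\pi_n$.

\begin{theorem}[Maximal current phase]\label{T:MC}
If $A<1$ and $C<1$, then
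\[
\frac{h_n}{\sqrt n}\fdd\frac{\BB+\BB^{ex}}{2\sqrt2}.
\]
\end{theorem}

\begin{theorem}[Boundary of maximal current phase]\label{T:bd}
\[
\frac{h_n}{\sqrt n}\fdd
\begin{cases}
\frac1{2\sqrt2}\{\BB_x+\BB^{me}_x\}_{x\in[0,1]},& A=1,\ C<1,\\[4pt]
\frac1{2\sqrt2}\{\BB_x+\BB^{me}_{1-x}-\BB^{me}_1\}_{x\in[0,1]},& A<1,\ C=1.
\end{cases}
\]
\end{theorem}

\begin{theorem}[Low/high density phases]\label{T:HD}
If $AC<1$, then
\[
\frac{h_n}{\sqrt n}\fdd\frac{\sqrt A}{1+A}\,\BB\quad\text{for }A>1,
\qquad
\frac{h_n}{\sqrt n}\fdd\frac{\sqrt C}{1+C}\,\BB\quad\text{for }C>1.
\]
\end{theorem}

Section~\ref{sec:rep} derives the random walk representation of $\pi_n$.
Theorem~\ref{T:HD} is proved in Section~\ref{sec:HD}, and Theorems~\ref{T:MC}
and~\ref{T:bd} in Section~\ref{sec:MC}. Apart from textbook probability, the
only facts quoted in these proofs are the joint densities \eqref{eq:me} and
\eqref{eq:ex} of the meander and the excursion.

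\subsection{Overview of the proof}
The argument rests on an identity of the form
\[
\langle G\rangle_n=\frac{\QQ_n[GR_n]}{\QQ_n[R_n]},
\qquad R_n=r_1\cdots r_n,\qquad 1-q^{|S_{j-1}|}\le r_j\le1 .
\]
Here $S$ is a walk whose steps are differences $\tau_j-\sigma_j$ of two coin
tosses, and $\QQ_n[\,\cdot\,]$ is expectation under a simple reference law.
Under $\QQ_n$ the walk has positive drift if $A>1$, is conditioned to stay
nonnegative if $A=1$, and is in addition tied down at time $n$ if $A<1$. This
accounts for the three limits.

The task is to remove the weight $R_n$. For $A\le1$, the reflection principle
shows that $\sum_j\QQ_n[q^{S_j}]$ is bounded, and that sites far from the ends
contribute little to this sum. The first fact and Jensen's inequality keep
$\QQ_n[R_n]$ away from zero. The second lets us replace $R_n$ by a function of
a bounded number of steps, and such steps are invisible on the scale $\sqrt n$.
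Thus exact asymptotics of the partition function are never needed.

\begin{remark}[Other proofs]
The proof in \cite{BW} uses Askey--Wilson processes \cite{BWe10}, their
relation to the ASEP \cite{BWe17}, a tangent process limit, and duality
formulas for Laplace transforms \cite{BWdual}. The Askey--Wilson method was
extended to the shock region in \cite{WWY}. The closest work to this one is that of Schmid and
Yang \cite{SY}. They approximate $\pi_n$ away from the ends, in total variation
and with explicit rates, by Bernoulli measures and by measures built from
random walk excursions and meanders. Combined with the classical limit theorems
for those measures, their estimates also give the theorems above. For $q>0$
they analyze the change of measure through an expansion based on Askey--Wilson
polynomials. Here the change of measure is handled by the first moment bound of
Lemma~\ref{L:moment}. We do not prove their quantitative estimates.
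\end{remark}

\begin{remark}[Sources of the ingredients]
The matrices of Section~\ref{sec:rep} are those of Enaud and Derrida \cite{ED}.
Their reading in terms of walks comes from \cite{DEL,ED,BLD}, and in two-layer
form from \cite{BZ,HY}; Hegde and Yang \cite{HY} use it to deduce large
deviations from the case $q=0$. The splitting of $h_n$ into a conditioned walk
and independent signs is from \cite{DEL}. Nestoridi and Schmid \cite{NS}, for
$\gamma=\delta=0$, treat path weights as a polymer interacting with a wall and
obtain approximations by product measures. That such an interaction can leave
the meander and excursion limits intact is familiar from wetting models
\cite{DGZ,CGZ}. The asymptotic independence used in Section~\ref{sec:HD} is
R\'enyi's mixing \cite{Re}. What this paper adds is the short passage from
these ingredients to the limit theorems, for all rates in the fan region.
\end{remark}

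\section{Weighted random walks and ASEP}\label{sec:rep}

We use the convention $0^0=1$. The letter $c$ denotes positive constants that
depend only on the five rates and may change between occurrences.

\subsection{Matrix ansatz}
We include the short proof of the ansatz of Derrida, Evans, Hakim and
Pasquier \cite{DEHP}.

\begin{lemma}\label{L:ansatz}
Let matrices $\mathsf d,\mathsf e$, a row vector $W$ and a column vector $V$
satisfy
\begin{equation}\label{eq:alg}
\begin{gathered}
\mathsf{de}-q\,\mathsf{ed}=(1-q)I,\\
(\mathsf d+AB\,\mathsf e)V=(A+B)V,\qquad W(\mathsf e+CD\,\mathsf d)=(C+D)W.
\end{gathered}
\end{equation}
Put $\mathsf M_1=I+\mathsf d$ and $\mathsf M_0=I+\mathsf e$. If all the products
$f_n(\tau)=W\mathsf M_{\tau_1}\cdots\mathsf M_{\tau_n}V$, $n\ge0$, converge
absolutely and are positive, then $\pi_n$ is proportional to $f_n$.
\end{lemma}

\begin{proof}
By \eqref{eq:par}, the relations \eqref{eq:alg} say that
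\begin{gather*}
\mathsf M_1\mathsf M_0-q\,\mathsf M_0\mathsf M_1=(1-q)(\mathsf M_0+\mathsf M_1),\\
(\beta\mathsf M_1-\delta\mathsf M_0)V=(1-q)V,\qquad
W(\alpha\mathsf M_0-\gamma\mathsf M_1)=(1-q)W.
\end{gather*}
Let $u_j=(1-q)(2\tau_j-1)f_{n-1}(\tau\text{ with }\tau_j\text{ deleted})$. Under
the weights $f_n$, these relations show that the net flow into the state $\tau$
is $u_{j+1}-u_j$ from swaps at $(j,j+1)$, is $-u_n$ from the right boundary, and
is $u_1$ from the left boundary. The total is zero.
\end{proof}

\begin{remark}\label{rem:product}
If $AC=1$, the scalars $\mathsf d=A$, $\mathsf e=C$, $W=V=1$ satisfy
\eqref{eq:alg}. So the $\tau_j$ are independent with mean $A/(1+A)$, and
Donsker's theorem gives \cite[Theorem 1.1]{BW}.
\end{remark}

\subsection{Stationary distribution via a weighted random walk}
For an integer $k\ge0$, let $\PP_k$ be the law under which $S_0=k$ and
$\tau_1,\sigma_1,\tau_2,\sigma_2,\dots$ are independent and uniform on
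$\{0,1\}$. Define
\begin{gather*}
S_j=S_{j-1}+\tau_j-\sigma_j,\qquad \Omega_n=\{S_0,\dots,S_n\ge0\},\\
r_j=1-|B|^{\tau_j}|D|^{1-\sigma_j}q^{|S_{j-1}|}\in[0,1],
\qquad R_n=r_1\cdots r_n,\\
W_k=C^k\prod_{i=1}^k\frac{1-BDq^{i-1}}{1-q^i}.
\end{gather*}
Note that $W_0=1$ and $0\le W_k\le cC^k$.

A step from $0$ to $-1$ has $r_j=0$, so $R_n$ vanishes outside $\Omega_n$. On
$\Omega_n$ each down step starts at height at least $1$, and hence
$1-r_j\le\max(q,|B|,|D|)<1$ for all $j\le n$. Since $\log r\ge-(1-r)/r$ and
$1-r_j\le q^{S_{j-1}}$, it follows that
\begin{equation}\label{eq:lower}
R_n\ge\exp\Big(-c\sum_{j=1}^nq^{S_{j-1}}\Big)\quad\text{on }\Omega_n .
\end{equation}

\begin{proposition}[Enaud--Derrida representation]\label{P:rep}
If $AC<1$, then for every function $G$ of $(\tau_1,\dots,\tau_n)$,
\begin{equation}\label{eq:rep}
\langle G\rangle_n=
\frac{\sum_{k\ge0}W_k\,\EE_k[GR_nA^{S_n};\Omega_n]}
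{\sum_{k\ge0}W_k\,\EE_k[R_nA^{S_n};\Omega_n]}.
\end{equation}
\end{proposition}

\begin{proof}
Take $W$ as above and $V_k=A^k$. Let $\mathsf d,\mathsf e$ be indexed by
$\{0,1,\dots\}$, with
\[
\mathsf d_{k,k}=Bq^k,\quad \mathsf d_{k,k+1}=1-BDq^k,\quad
\mathsf e_{k,k}=Dq^k,\quad \mathsf e_{k+1,k}=1-q^{k+1},
\]
and all other entries zero. The off-diagonal entries of
$\mathsf{de}-q\,\mathsf{ed}$ vanish, because the diagonals of $\mathsf d$ and
$\mathsf e$ are geometric with ratio $q$. With $t=q^k$, the $k$-th diagonal
entry is
\[
(1-q)BDt^2+(1-BDt)(1-qt)-(1-t)(q-BDt)=1-q .
\]
Using $(1-q^{k+1})W_{k+1}=C(1-BDq^k)W_k$ in the second line, we also get
\begin{align*}
((\mathsf d+AB\,\mathsf e)V)_k&=[Bt+A(1-BDt)+ABDt+B(1-t)]V_k=(A+B)V_k,\\
(W(\mathsf e+CD\,\mathsf d))_k&=[Dt+C(1-BDt)+BCDt+D(1-t)]W_k=(C+D)W_k.
\end{align*}
So \eqref{eq:alg} holds.

On $\Omega_n$, the $(S_{j-1},S_j)$ entry of $\mathsf M_{\tau_j}$ equals $r_j$
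for each of the four values of $(\tau_j,\sigma_j)$. Expanding the matrix
product therefore writes $f_n(\tau)$ as the sum of $W_{S_0}R_nA^{S_n}$ over all
$S_0,\sigma_1,\dots,\sigma_n$ for which $\Omega_n$ holds. The terms are
nonnegative, the term with $S\equiv0$ is positive, and the sum is finite since
$AC<1$ and $|S_n-S_0|\le n$. Now apply Lemma~\ref{L:ansatz}.
\end{proof}

\subsection{Two reductions}\label{sec:red}
The first reduction is the usual particle-hole duality. The configuration
$\hat\tau_j=1-\tau_{n+1-j}$ evolves as an ASEP with $(\alpha,\gamma)$ and
$(\beta,\delta)$ exchanged. This exchanges $A$ with $C$ and $\rho$ with
$1-\rho$. The function $\hat h_n$ built from $\hat\tau$ satisfies
\begin{equation}\label{eq:ph}
\big|h_n(x)-\big(\hat h_n(1-x)-\hat h_n(1)\big)\big|\le1 .
\end{equation}
As $\{\BB_{1-x}-\BB_1\}_{x\in[0,1]}$ is a Brownian motion, the case $C>1$
follows from the case $A>1$, and the case $A<1=C$ follows from the case
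$C<1=A$. From now on $C<1$.

For the second reduction, let $X$ be the claimed limit. Fix
$x_1,\dots,x_d\in[0,1]$ and a Lipschitz function $F:\mathbb R^d\to[-1,1]$ with
$\EE F(X_{x_1},\dots,X_{x_d})=0$. Put
\[
G_n=F\big(h_n(x_1)/\sqrt n,\dots,h_n(x_d)/\sqrt n\big).
\]
It suffices to show that $\langle G_n\rangle_n\to0$. In each phase we shall
write \eqref{eq:rep} as $\QQ_n[GR_n]/\QQ_n[R_n]$ for a probability measure
$\QQ_n$, and choose partial products $R_{n,m}\in[R_n,1]$. Then
\[
|\langle G_n\rangle_n|\le
\frac{\QQ_n[R_{n,m}-R_n]+|\QQ_n[G_nR_{n,m}]|}{\QQ_n[R_n]},
\]
so it is enough to check three conditions:
\begin{enumerate}
\item[(a)] $\inf_n\QQ_n[R_n]>0$;
\item[(b)] $\lim_{m\to\infty}\limsup_{n\to\infty}\QQ_n[R_{n,m}-R_n]=0$;
\item[(c)] $\lim_{n\to\infty}\QQ_n[G_nR_{n,m}]=0$ for each $m$.
\end{enumerate}

\section{Proof for low/high density phases}\label{sec:HD}

\begin{proof}[Proof of Theorem~\ref{T:HD}]
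Let $A>1$ and $AC<1$. Let $\QQ$ be the law under which $S_0$ and all the
$\tau_j,\sigma_j$ are independent, with
\[
\QQ(S_0=k)\propto W_kA^k,\qquad
\QQ(\tau_j=1)=\QQ(\sigma_j=0)=\frac A{1+A}=\rho .
\]
Since $A^{S_n}=A^{S_0}\prod_{j\le n}A^{\tau_j}A^{-\sigma_j}$ and $R_n=0$ outside
$\Omega_n$, formula \eqref{eq:rep} reads
$\langle G\rangle_n=\QQ[GR_n]/\QQ[R_n]$. Take $\QQ_n=\QQ$ and $R_{n,m}=R_m$,
and let $R_\infty$ be the decreasing limit of $R_n$.

(a) The walk has drift $2\rho-1>0$. By the strong law of large numbers,
$\sum_jq^{|S_j|}<\infty$ and $\inf_jS_j>-\infty$ almost surely. Forcing
sufficiently many initial up steps shows that, with positive probability,
$S_j\ge0$ for all $j$. By \eqref{eq:lower}, $\QQ[R_n]\ge\QQ[R_\infty]>0$.

(b) For $n\ge m$ we have $\QQ[R_m-R_n]\le\QQ[R_m-R_\infty]$, which tends to $0$
as $m\to\infty$.

(c) Dropping the summands with $j\le m$ from $h_n$ changes $G_n$ by
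$O(m/\sqrt n)$ and makes it independent of $R_m$. Hence
$\QQ[G_nR_m]=\QQ[G_n]\,\QQ[R_m]+o(1)$. The $\tau_j$ are i.i.d.\ with mean
$\rho$ and variance $A/(1+A)^2$, so $\QQ[G_n]\to0$ by the central limit theorem.

This settles the high density phase. The low density phase follows by
\eqref{eq:ph}.
\end{proof}

\section{Proofs for maximal current phase and its boundary}\label{sec:MC}

In this section $A\le1$, $C<1$ and $\rho=1/2$.

\subsection{An auxiliary conditioned walk}
This subsection concerns fair coins only. Its content is classical
\cite{Ig,Ka,DEL}, and we give the proofs to keep the paper self-contained.

Let $b_n(i)=\PP_0(S_n=i)=4^{-n}\binom{2n}{n+i}$. Then
\[
b_n(i)\le b_n(0)\le \frac c{\sqrt{n+1}},\qquad
b_n(i-1)-b_n(i+1)=\frac{4i}{n+1}\,b_{n+1}(i).
\]
For $k,l\ge0$ put $p_n(k,l)=\PP_k(\Omega_n,\,S_n=l)$. Reflecting the walk at
its first visit to $-1$ and telescoping, we get
\begin{equation}\label{eq:refl}
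p_n(k,l)=b_n(l-k)-b_n(l+k+2)=\frac4{n+1}\sum_i i\,b_{n+1}(i).
\end{equation}
Here $i$ runs over the $\min(k,l)+1$ numbers $|l-k|+1,|l-k|+3,\dots,l+k+1$,
whose sum is $(k+1)(l+1)$. Summing the middle expression over $l$ gives
$\PP_k(\Omega_n)=\sum_{i=-k}^{k+1}b_n(i)$. Hence, for all $n,k,l\ge0$,
\begin{equation}\label{eq:bounds}
\PP_k(\Omega_n)\le\frac{c(k+1)}{(n+1)^{1/2}},\qquad
p_n(k,l)\le\frac{c(k+1)(l+1)}{(n+1)^{3/2}} .
\end{equation}

Let $\varepsilon=\sqrt{2/n}$ and $\varphi_t(y)=(2\pi t)^{-1/2}e^{-y^2/(2t)}$.
The de Moivre--Laplace theorem states that $b_N(i)\sim\varepsilon\varphi_t(y)$
when $n\to\infty$, $N/n\to t>0$ and $\varepsilon i\to y$. So, for fixed $k,l$,
\begin{equation}\label{eq:asym}
\PP_k(\Omega_n)\sim\frac{2(k+1)\varepsilon}{\sqrt{2\pi}},\qquad
p_n(k,l)\sim\frac{2(k+1)(l+1)\varepsilon^3}{\sqrt{2\pi}} .
\end{equation}

Finally, put $\psi_t(y)=(y/t)\varphi_t(y)$ and
$g_t(y,y')=\varphi_t(y'-y)-\varphi_t(y'+y)$. For $d\ge2$ and
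$0=x_0<x_1<\dots<x_d=1$, the vectors $(\BB^{me}_{x_i})_{i=1}^d$ and
$(\BB^{ex}_{x_i})_{i=1}^{d-1}$ have the respective densities
\begin{gather}
\sqrt{2\pi}\;\psi_{x_1}(y_1)\prod_{i=2}^{d}g_{x_i-x_{i-1}}(y_{i-1},y_i),
\label{eq:me}\\
2\sqrt{2\pi}\;\psi_{x_1}(y_1)\,\psi_{1-x_{d-1}}(y_{d-1})
\prod_{i=2}^{d-1}g_{x_i-x_{i-1}}(y_{i-1},y_i),\label{eq:ex}
\end{gather}
where all $y_i>0$; see \cite{DIM}.

\begin{lemma}\label{L:walk}
Fix $k,l\ge0$. Under $\PP_k(\,\cdot\mid\Omega_n)$ we have
$h_n/\sqrt n\fdd(\BB+\BB^{me})/(2\sqrt2)$. Under
$\PP_k(\,\cdot\mid\Omega_n,\,S_n=l)$ we have
$h_n/\sqrt n\fdd(\BB+\BB^{ex})/(2\sqrt2)$.
\end{lemma}

\begin{proof}
Take $x_0,\dots,x_d$ as above and $n_i=\lfloor nx_i\rfloor$. With
$T_j=\sum_{i\le j}(\tau_i+\sigma_i-1)$,
\begin{equation}\label{eq:split}
2\sqrt2\,\frac{h_n(x_i)}{\sqrt n}=\varepsilon(S_{n_i}-k)+\varepsilon T_{n_i}.
\end{equation}

We first treat $S$. If $N/n\to t>0$, $\varepsilon u\to y>0$ and
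$\varepsilon v\to y'>0$, the two expressions in \eqref{eq:refl} give
\[
p_N(u,v)\sim\varepsilon\,g_t(y,y'),\qquad
p_N(k,u)=p_N(u,k)\sim2(k+1)\varepsilon^2\psi_t(y).
\]
Multiply these over the blocks $(n_{i-1},n_i]$ and divide by \eqref{eq:asym}.
Under the first conditioning, the probability that
$S_{n_i}=\lfloor y_i/\varepsilon\rfloor$ for $1\le i\le d$ is asymptotic to
$\varepsilon^d$ times \eqref{eq:me}. Under the second, the probability that this
holds for $1\le i\le d-1$ is asymptotic to $\varepsilon^{d-1}$ times
\eqref{eq:ex}, while $\varepsilon S_n\to0$. By Scheff\'e's theorem,
$(\varepsilon S_{n_i})_i$ converges in law to $(\BB^{me}_{x_i})_i$ or
$(\BB^{ex}_{x_i})_i$, respectively.

Given the path $S$, the walk $T$ moves only at the flat steps of $S$, and it
moves by independent fair signs. The number $L_i$ of flat steps in
$(n_{i-1},n_i]$ is binomial with parameters $n_i-n_{i-1}$ and $1/2$ under
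$\PP_k$. By Hoeffding's inequality, any fixed deviation of $\varepsilon^2L_i$
from $x_i-x_{i-1}$ has exponentially small probability. The conditioning events
depend only on $S$, and by \eqref{eq:asym} their probabilities decay only
polynomially. So $\varepsilon^2L_i\to x_i-x_{i-1}$ in probability under either
conditioning. The characteristic function of
$(\varepsilon T_{n_i}-\varepsilon T_{n_{i-1}})_i$ given $S$ therefore satisfies
\[
\prod_{i=1}^d\cos(\varepsilon\theta_i)^{L_i}\longrightarrow
\prod_{i=1}^de^{-\theta_i^2(x_i-x_{i-1})/2}\quad\text{in probability}.
\]
The limit is deterministic. Hence the two terms in \eqref{eq:split} converge
jointly, the second to a Brownian motion independent of the limit of the first.
\end{proof}

\subsection{A first moment bound}
Define the probability measure $\QQ_n$ by
\[
\QQ_n[G]=\frac1{Z_n}\sum_{k\ge0}W_k\,\EE_k[GA^{S_n};\Omega_n],
\]
where $Z_n$ is the normalizing constant. By \eqref{eq:rep},
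$\langle G\rangle_n=\QQ_n[GR_n]/\QQ_n[R_n]$. For $0\le m<n/2$, the set of bulk
sites is
\[
J=J_{n,m}=\begin{cases}\{m+1,\dots,n-m\},&A<1,\\ \{m+1,\dots,n\},&A=1.\end{cases}
\]

\begin{lemma}\label{L:moment}
For $0\le m<n/2$,
\begin{equation}\label{eq:moment}
\sum_{j\in J}\QQ_n\big[q^{S_{j-1}}\big]\le\frac c{\sqrt{m+1}} .
\end{equation}
Moreover, the laws of $S_0$ under $\QQ_n$ are tight. If $A<1$, so are the laws
of $S_n$.
\end{lemma}

\begin{proof}
Let $\nu=3/2$ if $A<1$ and $\nu=1/2$ if $A=1$. Put
$z_n(k)=\sum_lp_n(k,l)A^l$. By \eqref{eq:bounds} and \eqref{eq:asym},
\[
z_n(k)\le c(k+1)(n+1)^{-\nu},\qquad Z_n\ge z_n(0)\ge c^{-1}(n+1)^{-\nu}.
\]
Also $\sum_k(k+1)W_k<\infty$, because $C<1$. Thus
$\QQ_n(S_0=k)\le c(k+1)C^k$, and $\QQ_n(S_n=l)\le c(l+1)A^l$ if $A<1$. This
gives tightness.

For $0\le i<n$, the Markov property, \eqref{eq:bounds} and
$\sum_l(l+1)^2q^l<\infty$ give
\[
\QQ_n\big[q^{S_i}\big]=\frac1{Z_n}\sum_{k,l\ge0}W_k\,p_i(k,l)\,q^l\,z_{n-i}(l)
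\le\frac{c\,n^\nu}{(i+1)^{3/2}(n-i)^\nu}.
\]
We sum over $i=j-1$ with $j\in J$. The terms with $i\le n/2$ are at most
$c(i+1)^{-3/2}$ and have $i\ge m$, so their sum is at most $c/\sqrt{m+1}$. The
other terms are at most $cn^{\nu-3/2}(n-i)^{-\nu}$. If $A<1$ they have
$n-i\ge m+1$, and their sum is again at most $c/\sqrt{m+1}$. If $A=1$ their sum
is at most $c/\sqrt n\le c/\sqrt{m+1}$.
\end{proof}

\subsection{Proof of Theorems~\ref{T:MC} and~\ref{T:bd}}
We check the conditions of Section~\ref{sec:red} with
$R_{n,m}=\prod_{j\le n,\ j\notin J}r_j$.

(a) By \eqref{eq:lower}, Jensen's inequality and \eqref{eq:moment} with $m=0$,
\[
\inf_n\QQ_n[R_n]\ge
\inf_n\exp\Big(-c\sum_{j=1}^n\QQ_n\big[q^{S_{j-1}}\big]\Big)>0 .
\]

(b) On $\Omega_n$ we have
$R_{n,m}-R_n\le\sum_{j\in J}(1-r_j)\le\sum_{j\in J}q^{S_{j-1}}$. So
$\QQ_n[R_{n,m}-R_n]\le c/\sqrt{m+1}$ by \eqref{eq:moment}.

(c) Fix $m$. Let $\xi$ list $S_0$, the pairs $(\tau_j,\sigma_j)$ for the $m$ or
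$2m$ sites outside $J$, and, if $A<1$, also $S_n$. It takes values in a
countable set that does not depend on $n$, and its laws are tight by
Lemma~\ref{L:moment}. It determines $R_{n,m}$, the weight $W_{S_0}A^{S_n}$, the
height $k=S_m$ and, if $A<1$, the height $l=S_{n-m}$. Given $\xi$, the $N=|J|$
pairs indexed by $J$ therefore have law
\[
\PP_k(\,\cdot\mid\Omega_N)\quad\text{if }A=1,\qquad
\PP_k(\,\cdot\mid\Omega_N,\,S_N=l)\quad\text{if }A<1 .
\]
The function $h_N$ built from these pairs differs from $h_n$ by at most $m$,
uniformly on $[0,1]$, and $N/n\to1$. By Lemma~\ref{L:walk},
$\QQ_n[G_n\mid\xi=a]\to0$ for every possible value $a$. Since $|G_n|\le1$,
tightness gives
\[
|\QQ_n[G_nR_{n,m}]|\le
\sum_a\QQ_n(\xi=a)\,\big|\QQ_n[G_n\mid\xi=a]\big|\longrightarrow0 .
\]

This proves Theorem~\ref{T:MC} and the case $A=1$ of Theorem~\ref{T:bd}. The
case $C=1$ follows by \eqref{eq:ph}. \qed

\begin{remark}
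With one more citation, the three theorems hold in $D[0,1]$. For fixed $k,l$,
under the two conditionings of Lemma~\ref{L:walk}, the process
$\varepsilon S_{\lfloor nx\rfloor}$ converges weakly in $D[0,1]$ to $\BB^{me}$
and $\BB^{ex}$, respectively; see \cite{Bo,CC} and
\cite[Theorems 1 and 4]{DW}. The walk $T$ is a simple random walk, independent
of $S$, evaluated at the running count of flat steps. That count is monotone,
so after rescaling it converges to the identity uniformly in probability. By
Donsker's theorem, Lemma~\ref{L:walk} then holds in $D[0,1]$, as does the
central limit theorem used in Section~\ref{sec:HD}. The remaining steps apply
unchanged when $F$ is a bounded Lipschitz function for the Skorokhod metric,
since that metric is dominated by the uniform one.
\end{remark}

\end{document}
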